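\documentclass[12pt]{article}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\dgh}{d_\mathrm{GH}}
\newcommand{\dis}{\mathrm{dis}}
\newcommand{\betti}{b_1}
\newcommand{\Rp}{\mathrm{R}_p}
\newcommand{\pp}{\pi_p}
\newcommand{\barf}{\bar f}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\Haus}{\mathcal{H}^2}

\title{The optimal constant for Reeb graph approximations of geodesic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
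We determine how far the Reeb graph of the distance to a point can be from an optimal graph approximation of a compact geodesic space. In the Gromov-Hausdorff distance, its error is at most $4n+6+\frac23\lceil n/2\rceil$ times the error of any metric graph with first Betti number $n$, and this constant is best possible for every $n$. No assumption on the topology of the space is needed. We also find the order of the best constant when the first Betti number of the space is bounded, and the sharp bound for the error in terms of area.
\end{abstract}

{\small\noindent\textbf{Keywords---} Reeb graphs, Gromov-Hausdorff distance, metric graphs, sharp constants}

\tableofcontents

\section{Introduction}\label{sec:intro}

How much accuracy is lost when a shape is replaced by its Reeb graph instead of by the best available graph? Let $X$ be a compact geodesic space, let $p\in X$, and let $\Rp$ be the Reeb metric graph of the function $d_X(p,\cdot)$. M\'emoli, Okutan and Wang \cite[Theorem~6]{mow} proved that every finite metric graph $G$ satisfies
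\begin{equation}\label{eq:mow}
\dgh(X,\Rp)\le(8\betti(X)+8\betti(G)+13)\,\dgh(X,G).
\end{equation}
An earlier estimate of Chazal and Sun \cite{cs} applies when $\Rp$ is a finite graph. It gives $\dgh(X,\Rp)<2(\betti(\Rp)+1)(17+8N)\epsilon$ if $\dgh(X,G)<\epsilon$ and $G$ has $N$ edges of length at most $8\epsilon$. Gelbukh \cite{gelbukh} showed that, for finite $\Rp$, the corank of the fundamental group can replace $\betti(X)$ in estimates of this kind. All these bounds deteriorate when $X$ has many small loops, although the Gromov-Hausdorff distance hardly sees such loops. Related layering constructions have recently produced additive approximations for spaces with an excluded fat minor \cite{cv,ps}, but they do not address the constant in \eqref{eq:mow}.

In this paper we find that constant exactly. Put
\[
C_n:=4n+6+\tfrac23\left\lceil \tfrac n2\right\rceil ,
\]
so that $C_0=6$, $C_1=32/3$, $C_2=44/3$, and $C_n/n\to13/3$. In Theorem~\ref{thm:approximation} we prove that
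\[
\dgh(X,\Rp)\le C_n\,\dgh(X,G)\qquad\text{whenever }\betti(G)\le n .
\]
This holds for every compact geodesic space, including those with $\betti(X)=\infty$. In Theorem~\ref{thm:sharp} we show that $C_n$ cannot be lowered for any $n$. The shape of the formula has a geometric reason. A cycle of $G$ normally contributes $4$. It can contribute $14/3$ if two routes around it have about the same length, but two consecutive cycles of this kind create a shortcut.

A bound on $\betti(X)$ still helps, though in a different way than \eqref{eq:mow} suggests. In Theorem~\ref{thm:two_betti} we show that, among spaces with $\betti(X)\le b$, the best constant lies between $\frac13$ and $18$ times
\[
\sqrt{(n+1)(\min(b,n)+1)} .
\]
We do not determine its exact value in this two-parameter setting. The same method gives, in Theorem~\ref{thm:area}, the sharp bound $4\sqrt{(\betti(X)+1)\Haus(X)/\pi}$ for the distortion of the Reeb quotient map. The bound in \cite[Theorem~11]{mow}, which extends a theorem of Zinov'ev on surfaces, is $8(\betti(X)+1)^{3/2}\sqrt{\Haus(X)}$. For the merge metric tree, Theorem~\ref{thm:tree} replaces the factor $13$ of \cite[Theorem~10]{mow} by the optimal factor $6$.

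Several ingredients come from earlier work. Transferring a connected subset of $X$ to $G$ by short geodesics, and counting the points where geodesics from a base point merge, both appear in \cite{cs} and \cite{mow}. Bounding area from below by slicing is the method of \cite[Section~8]{mow}, which follows Zinov'ev. We add a spanning tree argument that controls a whole path in $\Rp$ at once (Lemma~\ref{lem:chain}), and an exact account of the error that each cycle of $G$ can cause (Section~\ref{sec:approximation}).

\section{Reeb Metric Graphs and Chains}\label{sec:chains}

Throughout, $X$ is a compact geodesic space, $p\in X$, and $f:=d_X(p,\cdot)$. Graphs are connected, and a \emph{continuum} is a nonempty compact connected set. We refer to \cite{bbi} for correspondences, distortion and the Gromov-Hausdorff distance.

\begin{definition}[Reeb metric graph]
The space $\Rp$ is obtained from $X$ by collapsing each connected component of each level set of $f$ to a point. We write $\pp:X\to\Rp$, $x\mapsto[x]$, for the quotient map and $\barf$ for the function induced by $f$. The distance $d_p([x],[x'])$ is the infimum of the total variation of $\barf$ along paths from $[x]$ to $[x']$.
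\end{definition}

We use the following known facts. The second is needed only in Section~\ref{sec:distortion}.

\begin{proposition}[{\cite[Sections~2--3, Theorem~4 and Appendix~A.4]{mow}}]\label{prop:facts}
\leavevmode
\begin{enumerate}[i)]
\item $(\Rp,d_p)$ is a compact geodesic space with the quotient topology. The maps $\pp$ and $\barf$ are $1$-Lipschitz, and the preimage of a continuum under $\pp$ is a continuum.
\item If $\betti(X)<\infty$, then every finite subset of $\Rp$ lies in a finite metric graph $\Gamma\subseteq\Rp$ with $\betti(\Gamma)=\betti(\Rp)\le\betti(X)$ which contains every simple path of $\Rp$ with endpoints in $\Gamma$.
\end{enumerate}
\end{proposition}

In particular,
\[
2\,\dgh(X,\Rp)\le\dis(\pp)=\sup_{x,x'\in X}\big(d_X(x,x')-d_p([x],[x'])\big).
\]
All our upper bounds for $\dis(\pp)$ start from the next lemma.

\begin{lemma}[Chains]\label{lem:chain}
Let $x\ne x'$, let $\beta:[0,1]\to\Rp$ be a path of length $\ell$ from $[x]$ to $[x']$, and let $K:=\pp^{-1}(\beta([0,1]))$. Let $(Z_m)_{m\in I}$ be a finite cover of $K$ by nonempty closed subsets, and put $h(m):=\min_{Z_m}f$. Then there are distinct indices $m_0,\dots,m_k$ and points $x=z_0,z_1,\dots,z_{k+1}=x'$ such that $z_i,z_{i+1}\in Z_{m_i}$ for $0\le i\le k$, and
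\[
\sum_{i=0}^k\big(f(z_i)+f(z_{i+1})-2h(m_i)\big)\le\ell .
\]
\end{lemma}

\begin{proof}
Add two indices $o,o'$ with $Z_o:=\{x\}$ and $Z_{o'}:=\{x'\}$. Join two indices by an edge if their sets meet, and let the weight of the edge be the minimum of $f$ on the intersection.

For each index $m$, choose a time $t(m)$ such that the fiber over $\beta(t(m))$ contains a point of $Z_m$ with $f=h(m)$. Take $t(o)=0$ and $t(o')=1$. List the indices in order of time as $o=\nu_0,\nu_1,\dots,\nu_N=o'$. Let $F_j$ be the maximum of $\barf\circ\beta$ on $I_j:=[t(\nu_{j-1}),t(\nu_j)]$. Since $\barf$ is $1$-Lipschitz,
\begin{equation}\label{eq:variation}
2\Big(\sum_{j=1}^NF_j-\sum_{j=0}^Nh(\nu_j)\Big)+f(x)+f(x')=\sum_{j=1}^N\big(2F_j-h(\nu_{j-1})-h(\nu_j)\big)\le\ell .
\end{equation}
The set $\pp^{-1}(\beta(I_j))$ is connected, meets $Z_{\nu_{j-1}}$ and $Z_{\nu_j}$, and has $f\le F_j$. So $\nu_{j-1}$ and $\nu_j$ are joined by a path of edges of weight at most $F_j$. Hence, for each $s$, the edges of weight at most $s$ leave at most $N+1-\#\{j:F_j\le s\}$ components. The $i$-th edge chosen by Kruskal's greedy algorithm therefore weighs at most the $i$-th smallest $F_j$. This gives a spanning tree of total weight at most $\sum_jF_j$.

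Let $o,m_0,\dots,m_k,o'$ be the path from $o$ to $o'$ in this tree, and let $z_0,\dots,z_{k+1}$ realize the weights of its edges. Match each vertex $m$ off the path with its first edge toward the path. That edge has weight at least $h(m)$. Removing the matched pairs, we get
\[
\sum_{i=0}^{k+1}f(z_i)-\sum_{i=0}^kh(m_i)-f(x)-f(x')\le\sum_{j=1}^NF_j-\sum_{j=0}^Nh(\nu_j).
\]
Together with \eqref{eq:variation}, this is the claim.
\end{proof}

\section{Shadows and Gates}\label{sec:shadows}

In this section $G$ is a finite metric graph with $\betti(G)=n$ and with a vertex $q$.

\begin{definition}[Standard position]
We say that $(X,p)$ and $(G,q)$ are in \emph{standard position} if every vertex of $G$ is joined to $q$ by a unique geodesic, and $X\sqcup G$ carries a metric $d$ extending $d_X$ and $d_G$ such that $d(p,q)\le1$ and $d(z,G)<1$ for all $z\in X$.
\end{definition}

If $\dgh(X,G)<1$, standard position can be reached by slightly changing the edge lengths of $G$ (Lemma~\ref{lem:position}). We assume it for the rest of this section. Extend $f$ to $X\sqcup G$ by $f:=d(p,\cdot)$, and put $g:=d(q,\cdot)$ on $G$. Then
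\[
|f-g|\le1\quad\text{on }G .
\]
The geodesics from $q$ to the vertices form a spanning tree. Each of the $n$ remaining edges has exactly one point which is joined to $q$ by two geodesics, and this point is interior to the edge. Let $\calM$ be the set of these $n$ points. Then $T:=G\setminus\calM$ is a tree whose arcs from $q$ are geodesics of $G$. Its path metric is
\begin{equation}\label{eq:tree_metric}
d_T(v,v')=g(v)+g(v')-2g(v\wedge v')\ \ge\ d(v,v'),
\end{equation}
where $v\wedge v'$ is the lowest point of the arc from $v$ to $v'$ in $T$.

\begin{lemma}[Shadows]\label{lem:shadow}
For every continuum $K\subseteq X$ there is a continuum $A\subseteq G$, called a \emph{shadow} of $K$, such that:
\begin{enumerate}[i)]
\item every point of $K$ is within distance $1$ of $A$;
\item for every $w\in A$ there are $y\in G$ and $z\in K$ with $d(w,y)\le1$ and $d(y,z)\le1$;
\item the boundary $\partial A$ contains no vertex of $G$ and no point of $\calM$.
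\end{enumerate}
\end{lemma}

\begin{proof}
Cover $K$ by finitely many open unit balls which are centered in $G$ and meet $K$. Whenever two of the balls share a point of $K$, join their centers by a geodesic of $G$; its length is less than $2$. The union of the centers and the geodesics is a continuum, and each of its points is at distance less than $1$ from a center. Let $A$ be its closed $\eta$-neighborhood in $G$. Then i) holds, ii) holds for small $\eta$, and iii) fails for only finitely many $\eta$.
\end{proof}

\begin{definition}[Roots]
Let $A$ be a shadow with $q\notin A$, and let $U$ be the component of $T\setminus A$ containing $q$. The points of $\partial U\cap A$ are called \emph{roots}. For a root $m$, put
\[
D_m:=\{v\in G:\ g(v)=g(m)+d(m,v)\},\qquad W:=\bigcup_{m}D_m .
\]
\end{definition}

\begin{lemma}[Gates]\label{lem:gates}
We have $A\subseteq W$ and $G=\overline U\cup W$. There is a set $\calN\supseteq\partial U$ of exactly $n+1$ points, called \emph{gates}, such that:
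\begin{enumerate}[i)]
\item the components of $G\setminus\calN$ are $U$ and $V:=W\setminus\calN$, and every path from $W$ to $\overline U$ contains a gate;
\item for distinct roots $m,m'$, the set $V\cup\{m,m'\}$ is a tree, and its arc from $m$ to $m'$ lies in $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
A point of $T$ lies in $U$ if its geodesic from $q$ misses $A$. Otherwise the first point of $A$ on that geodesic is a root, and the point lies in $W$. So $T$ is the disjoint union of $U$ and $W\cap T$. Taking closures, and using Lemma~\ref{lem:shadow}~iii), we get $G=\overline U\cup W$ and $A\subseteq W$. Each $D_m$ is a continuum meeting $A$, so $W$ is a connected subgraph of a subdivision of $G$.

The set $\partial U\subseteq\partial A\cup\calM$ is finite and consists of points of degree two in $G$. Those in $W$ are leaves of $W$, since $W\cap U=\emptyset$. Extend a spanning tree of $A$ to a spanning tree of $W$, and choose an interior point on each remaining edge of $W$. Let $\calN$ consist of these points and of $\partial U$. Then $U$ and $V$ are trees, and i) and ii) follow. Removing a point of degree two raises the Euler characteristic by one. Thus $1-n+|\calN|=2$.
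\end{proof}

\section{Gromov-Hausdorff Approximation by Reeb Metric Graphs}\label{sec:approximation}

The main result of the paper is the following.

\begin{theorem}[Approximation]\label{thm:approximation}
Let $X$ be a compact geodesic space, $p\in X$, and let $G$ be a finite metric graph with $\betti(G)\le n$. Then
\[
\dgh(X,\Rp)\le\tfrac12\,\dis(\pp)\le\Big(4n+6+\tfrac23\left\lceil\tfrac n2\right\rceil\Big)\,\dgh(X,G).
\]
\end{theorem}

The proof is given at the end of the section, after some lemmas. In these lemmas, $(X,p)$ and $(G,q)$ are in standard position, $\betti(G)=n$, and $K\subseteq X$ is a continuum with a shadow $A$ not containing $q$. We keep the notation of Section~\ref{sec:shadows}.

\begin{definition}[Contact with a root]
Let $z\in K$ and let $m$ be a root. We say that $z$ is \emph{close to} $m$ if there is $y\in G$ with $d(z,y)\le1$ and $d(y,m)\le3$. We say that $z$ \emph{exits through} $m$ if there are $u\in X$, $v_+\in D_m$ and $v_-\in\overline U$ with
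\[
d(z,u)=f(z)-f(u),\qquad d(u,v_+)\le1,\qquad d(u,v_-)\le1 .
\]
Let $Z_m$ be the set of $z\in K$ with at least one of these two properties, and put $h(m):=\min_{Z_m}f$.
\end{definition}

\begin{lemma}\label{lem:contact}
The sets $Z_m$ are nonempty and closed, and they cover $K$. For each root $m$,
\begin{align}
f(w)&\ge h(m)-2&&\text{if }w\in A\text{ and }d(w,m)\le2,\label{eq:floor}\\
g(m)&\ge h(m)-3,\label{eq:gfloor}\\
d(z,m)&\le f(z)-g(m)+3&&\text{if $z$ exits through $m$},\label{eq:exit}\\
d(z,m)&\le f(z)-h(m)+6&&\text{if }z\in Z_m.\label{eq:six}
\end{align}
\end{lemma}

\begin{proof}
Closedness follows from compactness. A geodesic from $z\in K$ to $p$ is covered by the closed $1$-neighborhoods of $W$ and $\overline U$. The first contains $z$ and the second contains $p$, so some point $u$ of the geodesic lies in both. Hence $z$ exits through some root.

If $w\in A$ and $d(w,m)\le2$, then Lemma~\ref{lem:shadow}~ii) gives a point $z$ which is close to $m$ and within distance $2$ of $w$. This proves \eqref{eq:floor}. Taking $w=m$ gives $Z_m\ne\emptyset$ and \eqref{eq:gfloor}. If $z$ exits through $m$, then $g(v_+)\le f(u)+2$, so
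\[
d(z,m)\le f(z)-f(u)+1+g(v_+)-g(m)\le f(z)-g(m)+3 .
\]
Now \eqref{eq:six} follows from \eqref{eq:gfloor} and \eqref{eq:exit} if $z$ exits through $m$, and from $d(z,m)\le4$ if $z$ is close to $m$.
\end{proof}

\begin{definition}[Link]\label{def:link}
A \emph{link} is a triple $(m,m',\Phi)$, where $m\ne m'$ are roots, $\Phi\ge|h(m)-h(m')|$, $d(m,m')\le\Phi+12$, and at least one of the following holds:
\begin{enumerate}[(a)]
\item $d(m,m')\le\Phi+8$;
\item $d(m,m')\le\Phi+\frac{28}3$, $\ d_T(m,m')\le\Phi+12$, $\ g(m)\le h(m)+1$ and $g(m')\le h(m')+1$;
\item there is a gate $N\notin\{m,m'\}$, called a \emph{witness}, with $d(N,m)\le\Phi+12$ and $d(N,m')\le\Phi+12$.
\end{enumerate}
\end{definition}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:link}
Let $m\ne m'$ be roots, $z\in Z_m\cap Z_{m'}$, and $\Phi:=2f(z)-h(m)-h(m')$. Then $(m,m',\Phi)$ is a link.
\end{lemma}

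\begin{proof}
The numbers $f(z)-h(m)$ and $f(z)-h(m')$ are nonnegative and have sum $\Phi$. So $\Phi\ge|h(m)-h(m')|$, and $d(m,m')\le\Phi+12$ by \eqref{eq:six}. Assume that (a) and (c) fail. In particular,
\[
\kappa:=d(m,m')-\Phi-8>0 .
\]
We will prove (b).

\smallskip
\noindent\textbf{Step 1: the shape of an exit.} Suppose that $z$ exits through $m$, with points $u,v_+,v_-$. Fix a geodesic $[v_+,v_-]$ in $G$. It has length at most $2$ and contains a gate. We claim that $m$ is its only gate.

Let $N\ne m$ be a gate on it. By \eqref{eq:gfloor},
\[
d(N,m)\le2+g(v_+)-g(m)\le f(u)-h(m)+7\le\Phi+7 ,
\]
so $N\ne m'$. With $s:=d(m,v_+)$, we have both $f(v_+)\ge f(m)-s$ and $f(v_+)\ge g(m)+s-1\ge f(m)+s-2$. Averaging gives $f(v_+)\ge f(m)-1$, so $f(u)\ge h(m)-4$ by \eqref{eq:floor}. Since $N$ is within distance $1$ of $v_+$ or $v_-$, we have $d(N,u)\le2$. By \eqref{eq:six},
\[
d(N,m')\le2+\big(f(z)-h(m)+4\big)+\big(f(z)-h(m')+6\big)=\Phi+12 .
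\]
So (c) holds, a contradiction. This proves the claim.

It follows that $[v_+,m]\subseteq V\cup\{m\}$ and $[m,v_-]\subseteq U\cup\{m\}$. Put
\[
s_\pm:=d(m,v_\pm),\qquad r:=h(m)-3-f(u).
\]
Then $s_++s_-\le2$. For $w\in A$ with $d(w,m)\le2$, inequality \eqref{eq:floor} gives $f(u)\ge h(m)-3-d(w,v_\pm)$, that is,
\begin{equation}\label{eq:r}
r\le d(w,v_\pm).
\end{equation}
Taking $w=m$, and using the definition of $r$, we obtain
\begin{equation}\label{eq:rs}
r\le\min(s_+,s_-)\le1,\qquad r+s_\pm\le2,\qquad d(z,v_\pm)\le f(z)-h(m)+4+r .
\end{equation}
If $z$ exits through $m'$, the same statements hold there, and we mark the corresponding objects with primes.

\smallskip
\noindent\textbf{Step 2: $z$ exits through both roots.} If $z$ is close to both roots, then $d(m,m')\le8$, which is excluded. Suppose that $z$ is close to $m$, with a point $y$, and exits through $m'$. Take geodesics in $G$ from $y$ to $v'_+$ and to $v'_-$. Together they join $W$ to $\overline U$, so one of them contains a gate $N$. Let $v'$ be the endpoint of that geodesic and $s':=d(m',v')$. By \eqref{eq:rs}, its length is at most $\Phi+5+r'$.

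If $N=m'$, then $d(m,m')\le3+\Phi+5+r'-s'\le\Phi+8$, which is excluded. Otherwise $d(N,m')\le\Phi+5+r'+s'\le\Phi+7$, so $N\ne m$. Also $d(N,m)\le3+\Phi+5+r'\le\Phi+9$. Thus (c) holds, a contradiction. The same argument applies with $m$ and $m'$ exchanged. Hence $z$ exits through both roots.

\smallskip
\noindent\textbf{Step 3: four geodesics.} For each $v\in\{v_+,v_-\}$ and $v'\in\{v'_+,v'_-\}$, fix a geodesic $[v,v']$ in $G$. Write $s:=d(m,v)$ and $s':=d(m',v')$. By \eqref{eq:rs},
\begin{equation}\label{eq:pair}
d(v,v')\le\Phi+8+r+r',\qquad s+d(v,v')+s'\le\Phi+12 .
\end{equation}
Since (c) fails, the second inequality shows that $[v,v']$ contains no gate other than $m$ and $m'$. It cannot contain both of them. Indeed, $d(v,m)\le2<d(v,m')$, so $m$ would come first, and we would get $d(m,m')=d(v,v')-s-s'\le\Phi+8$. Consequently
\[
[v_-,v'_-]\subseteq U\cup\{m,m'\},\qquad[v_+,v'_+]\subseteq V\cup\{m,m'\},
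\]
while each of $[v_+,v'_-]$ and $[v_-,v'_+]$ contains exactly one of $m,m'$.

Since $U\cup\{m,m'\}\subseteq T$, \eqref{eq:pair} gives $d_T(m,m')\le\Phi+12$. By \eqref{eq:exit} and \eqref{eq:six},
\[
\Phi+8<d(m,z)+d(z,m')\le\Phi+9+h(m)-g(m).
\]
So $g(m)<h(m)+1$, and likewise for $m'$. It remains to show that $\kappa\le4/3$.

\smallskip
\noindent\textbf{Step 4: four inequalities.} Let $J\subseteq A$ be the arc from $m$ to $m'$ in the tree $V\cup\{m,m'\}$. Let $w$ be the first point of $J$ on $[v_+,m]$, and put $\theta:=d(m,w)\le2$. Then $d(v_+,w)=s_+-\theta$, and \eqref{eq:r} gives
\begin{equation}\label{eq:theta}
r\le d(v_+,w),\qquad r-s_+\le-\theta,\qquad r+s_-\le2-\theta .
\end{equation}
Define $w'$ and $\theta'$ in the same way. We have $w\ne w'$, because $d(m,m')>8$. We now combine \eqref{eq:pair} and \eqref{eq:theta} on each of the four geodesics.

For $[v_-,v'_-]$, the triangle inequality gives
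\begin{equation}\label{eq:mm}
\kappa\le(r+s_-)+(r'+s'_-)\le4-\theta-\theta' .
\end{equation}
The geodesic $[v_+,v'_+]$ passes through $w$ and then $w'$. So $d(w,w')\le\Phi+8$, and
\begin{equation}\label{eq:pp}
\kappa\le\theta+\theta' .
\end{equation}
If $[v_+,v'_-]$ contains $m$, then $d(m,m')\le d(v_+,v'_-)-s_++s'_-$, so $\kappa\le2-\theta-\theta'$. If it contains $m'$, then its part before $m'$ lies in $V$ and passes through $w$. In that case
\[
d(w,m')=d(v_+,v'_-)-d(v_+,w)-s'_-\le\Phi+8,
\]
so $\kappa\le\theta$. Symmetrically, $[v_-,v'_+]$ gives $\kappa\le2-\theta-\theta'$ or $\kappa\le\theta'$.

If $\kappa\le2-\theta-\theta'$, then $\kappa\le1$ by \eqref{eq:pp}. Otherwise $\kappa\le\theta$ and $\kappa\le\theta'$, and \eqref{eq:mm} gives $\kappa\le4-2\kappa$. In both cases $\kappa\le4/3$.
\end{proof}

Two consecutive links of type (b) produce a shortcut.

\begin{lemma}\label{lem:two_links}
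If $(m,m',\Phi_1)$ and $(m',m'',\Phi_2)$ are links of type (b), then
\[
d(m,m'')\le\Phi_1+\Phi_2+16 .
\]
\end{lemma}

\begin{proof}
In the tree $T$ we have $g(m\wedge m'')\ge\min\big(g(m\wedge m'),g(m'\wedge m'')\big)$. By symmetry we may assume that $g(m\wedge m'')\ge g(m\wedge m')$. By \eqref{eq:tree_metric} and \eqref{eq:gfloor},
\[
d(m,m'')\le d_T(m,m')+g(m'')-g(m')\le\Phi_1+12+h(m'')-h(m')+4\le\Phi_1+\Phi_2+16 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sum}
Let $m_0,\dots,m_k$ be distinct roots such that $(m_{i-1},m_i,\Phi_i)$ is a link for $1\le i\le k$. Then
\[
d(m_0,m_k)\le\sum_{i=1}^k\Phi_i+8n+\tfrac43\left\lceil\tfrac n2\right\rceil .
\]
\end{lemma}

\begin{proof}
Assign one type to each link, and one witness to each link of type (c). Suppose that the witness of the $i$-th link is $m_j$ with $j>i$. Then $(m_{i-1},m_j,\Phi_i+\dots+\Phi_j)$ is a link of type (c) with witness $m_i$. We may substitute it for the links $i,\dots,j$, which lowers $k$ and preserves $m_0$, $m_k$ and $\sum\Phi_i$. The case $j<i-1$ is symmetric. So we may assume that no witness belongs to $\{m_0,\dots,m_k\}$.

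We split the links into consecutive blocks, from left to right. The \emph{cost} of a block $i,\dots,j$ is $d(m_{i-1},m_j)-\Phi_i-\dots-\Phi_j$. The block \emph{owns} the gates $m_i,\dots,m_j$, and in the first case below one more gate. Suppose that a block is to start at the $i$-th link.
\begin{enumerate}[1.]
\item If the link has type (c), with witness $N$, end the block at the last link $j\ge i$ with witness $N$, and let the block also own $N$. If $j=i$, the block costs at most $12$ and owns two gates. If $j>i$, going through $N$ shows that it costs at most $24$, and it owns at least three gates.
\item If this link and the next have type (b), they form the block. It costs at most $16$ by Lemma~\ref{lem:two_links} and owns two gates.
\item Otherwise the link forms a block by itself and owns one gate. It costs at most $8$ for type (a). It costs at most $8+\frac43$ for type (b), and then we call the block \emph{exceptional}.
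\end{enumerate}
No gate is owned twice, and $m_0$ is not owned. By Lemma~\ref{lem:gates}, at most $n$ gates are owned, so there are at most $n$ blocks. An exceptional block is never followed by a link of type (b), so at most $\lceil n/2\rceil$ blocks are exceptional. Each block costs at most $8$ per gate owned, plus $\frac43$ if it is exceptional. Summing the costs proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approximation}]
Since $C_n$ increases with $n$, we may assume that $\betti(G)=n$. By scaling and Lemma~\ref{lem:position}, it suffices to prove that $\dis(\pp)\le2C_n$ in standard position.

Let $x\ne x'$, let $\beta$ be a geodesic from $[x]$ to $[x']$, and let $\ell$ be its length. Let $K$ be the preimage of $\beta$ in $X$, and let $A$ be a shadow of $K$. If $q\in A$, then some $z\in K$ has $f(z)\le3$, and
\[
d(x,x')\le f(x)+f(x')\le\ell+2f(z)\le\ell+6 .
\]
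If $q\notin A$, apply Lemma~\ref{lem:chain} to the cover $(Z_m)$. With $\Phi_i:=2f(z_i)-h(m_{i-1})-h(m_i)$, its conclusion reads
\[
\big(f(x)-h(m_0)\big)+\sum_{i=1}^k\Phi_i+\big(f(x')-h(m_k)\big)\le\ell .
\]
By \eqref{eq:six} and Lemmas~\ref{lem:link} and~\ref{lem:sum},
\[
d(x,x')\le d(x,m_0)+d(m_0,m_k)+d(m_k,x')\le\ell+12+8n+\tfrac43\left\lceil\tfrac n2\right\rceil=\ell+2C_n .\qedhere
\]
\end{proof}

\section{Optimality of the Constant}\label{sec:sharp}

In this section we show that Theorem~\ref{thm:approximation} cannot be improved.

\begin{theorem}[Optimality]\label{thm:sharp}
For every $n\ge0$ and $\eta>0$ there are a compact geodesic space $X$, a point $p\in X$ and a finite metric graph $G$ with $\betti(G)=n$ such that
\[
\dgh(X,G)\le3+\eta\qquad\text{and}\qquad\dgh(X,\Rp)\ge3C_n .
\]
\end{theorem}

It is enough to produce a level set component of large diameter, as in the following proposition. All gluings below identify segments of equal length and carry the induced length metric.

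\begin{proposition}\label{prop:example}
For every $n\ge0$ and $\eta>0$ there is a compact geodesic space $X$ with a point $p$ and an isometrically embedded finite graph $G$ such that $\betti(G)=n$, every point of $X$ is within $3+\eta$ of $G$, and some fiber of $\pp$ contains points $x,x'$ with $d_X(x,x')\ge6C_n$.
\end{proposition}

\begin{proof}
Put $D:=6C_n-12=24+24n+4\lceil n/2\rceil$, and fix $L>D+12$.

\smallskip
\noindent\textbf{Step 1: a graph $G_0$.} Take a segment $P$ of length $D$ with endpoints $y,y'$. Mark points $m_0,\dots,m_n$ on it, in this order, so that $m_0$ and $m_n$ are at distance $12$ from $y$ and $y'$, and the arc $P_i$ from $m_{i-1}$ to $m_i$ has length $28$ for odd $i$ and $24$ for even $i$. For each odd $i$, add a second arc $Q_i$ of length $28$ from $m_{i-1}$ to $m_i$, and join its midpoint to a common point $q$ by an edge of length $L-14$. If $n$ is even, also join $m_n$ to $q$ by an edge of length $L$.

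The resulting graph $G_0$ has $\betti(G_0)=n$. Every $m_i$ is at distance $L$ from $q$, and $d_{G_0}(y,y')=D$.

\smallskip
\noindent\textbf{Step 2: a space $E\supseteq G_0$.} For each odd $i$, parametrize $P_i$ by $t\in[0,28]$. Take the rectangle $[4,24]\times[0,2]$ with the $\ell^1$ metric, and glue each point $(t,0)$ to the point $t$ of $P_i$. Let $c,c'\in Q_i$ be the points at distance $1$ from $m_{i-1}$ and $m_i$. Join $c$ to $(4,2)$ and $c'$ to $(24,2)$ by edges of length $3$, which we call \emph{struts}. Let $E$ be the resulting space.

Through the new part, a path from $c$ to $(t,0)$ has length at least $t+1$, and symmetrically for $c'$. A path from $c$ to $c'$ has length at least $26$, and a path from $(t,0)$ to $(t',0)$ has length at least $|t-t'|$. Hence $G_0$ is isometrically embedded in $E$.

Put $\lambda(e):=d_E(q,e)-L-12$. On an odd arc $P_i$ and on its rectangle, write $\theta:=\min(t,28-t)$. Define a $1$-Lipschitz function $\gamma:G_0\to\R$ by $\gamma:=\max(-6,\theta-10)$ on the odd arcs $P_i$, and $\gamma:=\lambda+6$ elsewhere. The following table defines maps $\psi:E\to G_0$ and $\mu:E\to[0,3]$, which need not be continuous, and records the values of $\lambda$ and $\gamma\circ\psi$.
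\[
\begin{array}{l|c|c|c|c}
\text{position of }e&\psi(e)&\mu(e)&\lambda(e)&\gamma(\psi(e))\\\hline
\text{in $G_0$, outside the odd arcs $P_i$}&e&0&\lambda(e)&\lambda(e)+6\\
\text{on an odd arc $P_i$, with }\theta\le4&e&0&\theta-12&-6\\
(t,j)\text{ in a rectangle}&(t,0)&j&\theta-12-j&\theta-10\\
\text{inside a strut, at distance $s$ from $c$}&c&s&s-13&-7
\end{array}
\]
The struts at the points $c'$ are treated like those at $c$. In every row,
\begin{equation}\label{eq:table}
d_E(e,\psi(e))\le\mu(e),\qquad|\lambda(e)-\gamma(\psi(e))|\le6-\mu(e).
\end{equation}

Let $\alpha$ be the unit speed path in $E$ from $y$ to $y'$ which follows $P$, except that on each odd arc it takes the detour $(12,0)\to(12,2)\to(16,2)\to(16,0)$ along straight segments. On $\alpha$ we have
\begin{equation}\label{eq:alpha}
\lambda(e)\le0,\qquad|\gamma(\psi(e))|\le6-\mu(e).
\end{equation}
Indeed, off the detours $\mu=0$ and $|\gamma|\le6$. On the detours $\mu\le2$ and $2\le\gamma\circ\psi\le4$.

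\smallskip
\noindent\textbf{Step 3: a space $Y\supseteq E$.} We glue three plane regions to $E$, each with the $\ell^\infty$ metric. The first is the \emph{fin}
\[
\{(a,\phi):\ \lambda(\alpha(a))\le\phi\le0\},
\]
glued by identifying $(a,\lambda(\alpha(a)))$ with $\alpha(a)$. For the second, let $\sigma:[-L-12,0]\to G_0$ be a unit speed geodesic from $q$ to $y$. Glue the triangle
\[
\{(a,\phi):\ \phi\le0,\ 0\le a\le\phi+L+12\}
\]
by identifying $(0,\phi)$ with $\sigma(\phi)$, and let $x$ be its corner $(L+12,0)$. The third is a copy of this triangle, glued in the same way along a geodesic from $q$ to $y'$, with corner $x'$. Call the result $Y$, and let $p:=q\in Y$.

The space $Y$ carries two $1$-Lipschitz maps. The \emph{height} $\phi:Y\to\R$ equals $\lambda$ on $E$ and the second coordinate on the new regions. The retraction $e:Y\to E$ sends $(a,\phi)$ to $\alpha(a)$ on the fin, and to the point of the glued side with the same height on a triangle. In particular $e(x)=y$ and $e(x')=y'$. Every $u\in Y$ is joined to $p$ by a path of length $\phi(u)-\phi(p)$. By \eqref{eq:table} and \eqref{eq:alpha},
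\begin{equation}\label{eq:rung}
|\phi(u)-\gamma(\psi(e(u)))|\le6-\mu(e(u))\qquad\text{for all }u\in Y .
\end{equation}
The sides $\{\phi=0\}$ of the three regions form a path from $x$ to $x'$.

\smallskip
\noindent\textbf{Step 4: the spaces $X$ and $G$.} Take a new copy $G_1$ of $G_0$, disjoint from $Y$, and regard $\psi$ as a map to $G_1$ and $\gamma$ as a function on $G_1$. For each $u$ in a finite $\eta$-net of $Y$, join $u$ to $\psi(e(u))\in G_1$ by an edge of length $6-\mu(e(u))$, called a \emph{rung}. This defines $X$. Let $G\subseteq X$ be obtained by removing $Y$ and the half-open part of length $3$ of each rung next to $Y$. Thus $G$ is $G_1$ with finitely many segments attached at one end. So $\betti(G)=n$, and every point of $X$ is within $3+\eta$ of $G$.

Consider an arc which leaves $G$ along the rung of $u$, crosses $Y$, and returns along the rung of $u'$. By \eqref{eq:table}, its length is at least
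\[
6+d_E(e(u),e(u'))\ge\big(3-\mu(e(u))\big)+d_{G_1}\big(\psi(e(u)),\psi(e(u'))\big)+\big(3-\mu(e(u'))\big).
\]
The right side is the distance in $G$ between the endpoints of the arc. Hence $G$, and also $G_1$, is isometrically embedded in $X$.

\smallskip
\noindent\textbf{Step 5: the fiber.} By \eqref{eq:rung}, the functions $\phi$ on $Y$ and $\gamma$ on $G_1$ extend linearly over the rungs to a $1$-Lipschitz function on $X$. Therefore $d_X(p,u)=\phi(u)-\phi(p)$ for all $u\in Y$. It follows that $[x]=[x']$.

Suppose that a geodesic from $x$ to $x'$ is shorter than $D+12$. Inside the triangle of $x$, the glued side is at distance more than $L$ from $x$. So the geodesic first leaves that triangle along a rung, at some point $u$. This rung has length $6$ and ends at the copy of $e(u)$ in $G_1$. Likewise, the geodesic last enters the triangle of $x'$ along a rung, at some point $u'$. Since $e$ is $1$-Lipschitz, its length is at least
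\[
d_{G_0}(y,e(u))+6+d_{G_0}(e(u),e(u'))+6+d_{G_0}(e(u'),y')\ge D+12,
\]
a contradiction. Thus $d_X(x,x')\ge D+12=6C_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
In Proposition~\ref{prop:example}, the pairs in $X\times G$ at distance at most $3+\eta$ form a correspondence of distortion at most $2(3+\eta)$. Apply Lemma~\ref{lem:whiskers}.
\end{proof}

\section{Tree Approximations}\label{sec:trees}

The \emph{merge metric tree} $T_p$ of \cite[Sections~6--7]{mow} is the metric space associated with the pseudometric
\[
t_p(x,x'):=f(x)+f(x')-2\sup_K\min_Kf\ \le\ d_X(x,x'),
\]
where $K$ ranges over the continua in $X$ containing $x$ and $x'$.

\begin{theorem}[Metric tree approximation]\label{thm:tree}
For every compact metric tree $G$ we have $\dgh(X,T_p)\le6\,\dgh(X,G)$. The constant $6$ is optimal.
\end{theorem}

The upper bound is a Gromov-Hausdorff counterpart of the analysis of rooted tree fitting by Agarwala et al.\ \cite{abfpt}; see \cite{yancey} for its relation to Gromov's approximating tree.

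\begin{proof}
Compact trees are limits of finite subtrees. So it suffices to show that $d-t_p\le12$ on $X$ when $G$ is a finite tree in standard position. Let $K\ni x,x'$ be a continuum with shadow $A$, and take $y,y'\in A$ within distance $1$ of $x,x'$. Since $A$ is connected, it contains $y\wedge y'$. Hence $g(y\wedge y')\ge\min_Kf-3$, and
\[
d(x,x')\le2+g(y)+g(y')-2g(y\wedge y')\le f(x)+f(x')-2\min_Kf+12 .
\]
Optimality follows from Proposition~\ref{prop:example} with $n=0$ and Lemma~\ref{lem:whiskers}.
\end{proof}

\section{Metric Distortion in Spaces with Few Cycles}\label{sec:distortion}

In this section $b$ is a nonnegative integer. The Hausdorff measure $\Haus$ is normalized so that a set of diameter $\delta$ contributes $\pi\delta^2/4$. We prove the following two results.

\begin{theorem}[Area bound]\label{thm:area}
If $\betti(X)\le b$, then
\[
2\,\dgh(X,\Rp)\le\dis(\pp)\le\frac4{\sqrt\pi}\sqrt{(b+1)\,\Haus(X)} .
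\]
For every $b$, there is a space with $0<\Haus(X)<\infty$ for which both inequalities are equalities.
\end{theorem}

\begin{theorem}[Dependence on both Betti numbers]\label{thm:two_betti}
Put $S(b,n):=\sqrt{(n+1)(\min(b,n)+1)}$. If $\betti(X)\le b$ and $G$ is a finite metric graph with $\betti(G)\le n$, then
\[
\dgh(X,\Rp)\le18\,S(b,n)\,\dgh(X,G).
\]
For all $b$ and $n$, there are such $X$, $p$ and $G$ with $\dgh(X,G)\le\frac32$ and $\dgh(X,\Rp)\ge\frac12S(b,n)$.
\end{theorem}

Both upper bounds come from one slicing statement, and both lower bounds from one family of examples. We write $|\cdot|$ for Lebesgue measure.

\begin{proposition}\label{prop:slices}
Let $\betti(X)\le b$, and let $x,x'\in X$ satisfy $\Delta:=d_X(x,x')-d_p([x],[x'])>0$. There are $1$-Lipschitz functions $H,F:X\to\R$ with the following property. For each $s\in(0,\Delta/2)$, the level set $F^{-1}(s)$ contains a family of at most $b+1$ fibers $Y_a$ of $\pp$ with
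\[
\Big|\bigcup_aH(Y_a)\Big|\ge\Delta-2(b+1)s .
\]
\end{proposition}

\begin{proof}
Let $\beta$ be a geodesic from $[x]$ to $[x']$, of length $\ell$. Put $H:=d_X(x,\cdot)$ and $F:=d_p(\pp(\cdot),\beta)$. Let $\Gamma\ni[p],[x],[x']$ be as in Proposition~\ref{prop:facts}~ii). It contains every geodesic between two of its points.

Let $B$ be the closed $s$-neighborhood of $\beta$ in $\Gamma$. If $[p]\in B$, then $\barf\le s$ somewhere on $\beta$, and $d_X(x,x')\le f(x)+f(x')\le\ell+2s$. This contradicts $s<\Delta/2$. So $[p]$ lies in a component $O$ of $\Gamma\setminus B$. Let $\Sigma$ be the boundary of $O$ in $\Gamma$. The connected subgraphs $\overline O$ and $B$ meet exactly in $\Sigma$, so $\Sigma$ has at most $b+1$ points. For $a\in\Sigma$, the fiber $Y_a:=\pp^{-1}(a)$ lies in $F^{-1}(s)$.

Add to $\beta$ a detour of length $2s$ to each point of $\Sigma$ and back. This gives a path in $B$ of length at most $\ell+2(b+1)s$. Let $K$ be its preimage in $X$, and put
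\[
Z_a:=\{z\in K:\ d_X(z,Y_a)=f(z)-\barf(a)\}.
\]
The set $Z_a$ is closed and contains $Y_a$, so $\min_{Z_a}f=\barf(a)$. A geodesic from $z\in K$ to $p$ projects to a simple path from $B$ to $[p]$. That path lies in $\Gamma$ and hence meets $\Sigma$. So the sets $Z_a$ cover $K$. Lemma~\ref{lem:chain} gives $a_0,\dots,a_k\in\Sigma$ with
\[
d_X(x,Y_{a_0})+\sum_{i=1}^kd_X(Y_{a_{i-1}},Y_{a_i})+d_X(Y_{a_k},x')\le\ell+2(b+1)s .
\]
Each $H(Y_{a_i})$ is an interval. Together with further intervals of total length at most $\ell+2(b+1)s$, these intervals form a connected set containing $H(x)=0$ and $H(x')=\ell+\Delta$. The claim follows.
\end{proof}

\begin{lemma}\label{lem:triangles}
For all integers $b\ge0$ and $k\ge1$, there are a compact geodesic space $X$, a point $p\in X$ and a finite metric graph $G$ such that $\betti(X)=b$, $\betti(G)+1\le(b+1)k^2$, and
\[
\Haus(X)\le\tfrac\pi4(b+1)k^2,\qquad\dgh(X,G)\le\tfrac32,\qquad\dgh(X,\Rp)\ge(b+1)k .
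\]
\end{lemma}

\begin{proof}
Take $b+1$ copies of the triangle $\{(i,j)\in\R^2:i,j\ge0,\ i+j\le k\}$ with the $\ell^1$ metric. Arrange them in a row by gluing the corner $(0,k)$ of each to the corner $(k,0)$ of the next. Join each corner $(0,0)$ to a common point $p$ by an edge of length $L:=(b+1)k$. This space $X$ has $\betti(X)=b$, and $f=L+i+j$ on each triangle. The sides $\{i+j=k\}$ lie in one fiber of $\pp$, and the two free corners $x,x'$ on them are at distance $2(b+1)k$. The map $(i,j)\mapsto(i-j,i+j)$ sends each triangle isometrically onto a triangle of area $k^2$ in the $\ell^\infty$ plane. Covering by small squares gives the bound on $\Haus(X)$.

Let $G$ consist of the edges at $p$ and of the points of the triangles with $i$ or $j$ an integer, with its path metric. Then
\[
\betti(G)+1=(b+1)\big(1+k(k-1)/2\big)\le(b+1)k^2 .
\]
The metrics of $X$ and $G$ agree on the union of the lattice points and the edges at $p$. This set is $1$-dense in $X$ and $\frac12$-dense in $G$, which gives a correspondence of distortion at most $3$. Now apply Lemma~\ref{lem:whiskers}.
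\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:area}]
Let $\Delta,H,F$ be as in Proposition~\ref{prop:slices}. By Fubini's theorem, the compact set $(H,F)(X)\subseteq\R^2$ has measure at least
\[
\int_0^{\Delta/(2b+2)}\big(\Delta-2(b+1)s\big)\,ds=\frac{\Delta^2}{4(b+1)} .
\]
The map $(H,F)$ sends a set of diameter $\delta$ into a square of side $\delta$. So this measure is at most $\frac4\pi\Haus(X)$, which proves the upper bound. For the spaces of Lemma~\ref{lem:triangles}, the left side of the inequality in the theorem is at least $2(b+1)k$ and the right side is at most $2(b+1)k$. So equality holds throughout.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two_betti}]
If $b\ge n$, the upper bound follows from Theorem~\ref{thm:approximation}, since $C_n\le6(n+1)$. Let $b<n$. It suffices to prove that $\dis(\pp)\le36\,S(b,n)$ in standard position. Let $\Delta,H,F$ be as in Proposition~\ref{prop:slices}, and extend $H$ and $F$ to $1$-Lipschitz functions on $X\sqcup G$. Put
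\[
\Omega:=\bigcup_{M\in\calM}[H(M)-13,H(M)+13]\times[F(M)-2,F(M)+2],
\]
so that $|\Omega|\le104n$.

Let $Y\subseteq F^{-1}(s)$ be a fiber of $\pp$ with $\diam(Y)>14$, and let $A$ be a shadow of $Y$. On $A$, the function $g$ is within $3$ of the constant $f(Y)$. By \eqref{eq:tree_metric}, every connected subset of $A\cap T$ has diameter at most $12$. Since $\diam(A)>12$, the set $A$ meets $\calM$. Following a path in $A$ until it first hits $\calM$, we see that every point of $A$ is within $12$ of $A\cap\calM$. So each $z\in Y$ is within $13$ of a point $M\in\calM$ with $d(M,Y)\le2$. Hence $H(Y)\times\{s\}\subseteq\Omega$.

Any other fiber $Y$ has $|H(Y)|\le14$. Put $\Delta':=\Delta-14(b+1)$. For $0<s<\Delta/2$, the slice of $\Omega$ at height $s$ therefore has measure at least $\Delta'-2(b+1)s$. If $\Delta'>0$, integration gives $(\Delta')^2\le4(b+1)\cdot104n$. In all cases,
\[
\Delta\le14(b+1)+22\sqrt{n(b+1)}\le36\,S(b,n).
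\]

For the lower bound, put $b':=\min(b,n)$, and apply Lemma~\ref{lem:triangles} with $b'$ in place of $b$ and $k:=\lfloor\sqrt{(n+1)/(b'+1)}\rfloor$. Then $\betti(G)\le n$ and $(b'+1)k\ge\frac12S(b,n)$.
\end{proof}

\begin{remark}
The hypothesis $\betti(X)\le b$ entered only through $\betti(\Gamma)\le b$. So the upper bounds in Theorems~\ref{thm:area} and~\ref{thm:two_betti} hold whenever $\betti(X)<\infty$ and $\betti(\Rp)\le b$. By \cite[Theorem~3.1]{gelbukh}, one may then take $b$ to be the corank of the fundamental group of $X$ if $\Rp$ is a finite graph.
\end{remark}

\appendix
\section{Appendix}

\subsection{Standard Position}

\begin{lemma}\label{lem:position}
Let $G$ be a finite metric graph with $\dgh(X,G)<1$. After subdividing $G$ and changing its edge lengths slightly, there is a vertex $q$ such that $(X,p)$ and $(G,q)$ can be put in standard position.
\end{lemma}

\begin{proof}
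Choose a correspondence $R$ with $\dis(R)<2$ and a point $q$ with $(p,q)\in R$, and make $q$ a vertex. Rescale each edge by a factor close to $1$, so that the edge lengths become linearly independent over $\mathbb Q$. Then geodesics between vertices are unique, and we still have $\dis(R)<2$. Choose $\rho$ with $\dis(R)/2<\rho<1$. For $z\in X$ and $v\in G$, put
\[
d(z,v):=\inf_{(z',v')\in R}\big(d_X(z,z')+\rho+d_G(v',v)\big).
\]
This extends $d_X$ and $d_G$ to a metric on $X\sqcup G$ in which related points are at distance $\rho$; see the proof of \cite[Theorem~7.3.25]{bbi}.
\end{proof}

\subsection{From Large Fibers to Lower Bounds}

\begin{lemma}\label{lem:whiskers}
Let $x,x'$ lie in one fiber of $\pp$, and let $R$ be a correspondence of distortion at most $2\epsilon$ between $X$ and a finite metric graph $G$. By attaching two segments to each of $X$ and $G$, one obtains spaces $X'$ and $G'$ such that $\dgh(X',G')\le\epsilon$, and such that both the Reeb metric graph and the merge metric tree of $(X',p)$ are at Gromov-Hausdorff distance at least $d_X(x,x')/2$ from $X'$. This operation changes neither $\betti$ nor $\Haus$.
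\end{lemma}

\begin{proof}
Choose $(x,y),(x',y')\in R$. Attach a segment of length $\Lambda:=\diam(X)$, by one endpoint, at each of $x,x',y,y'$. Matching the points of corresponding segments extends $R$ without increasing its distortion. We have $\diam(X')\ge2\Lambda+d_X(x,x')$.

The maps from $X'$ onto its Reeb metric graph and onto its merge metric tree are $1$-Lipschitz and identify $x$ with $x'$. In either quotient, every point is therefore within $\Lambda$ of the image of $x$, so the diameter is at most $2\Lambda$. Finally, the Gromov-Hausdorff distance is at least half the difference of the diameters.
\end{proof}

\end{document}
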